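\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
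\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The untwisting of chiral topological conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueroa-O'Farrill conjectured in 1995 that the BRST cohomology of every
topological conformal field theory (TCFT) is isomorphic, as a
Batalin--Vilkovisky (BV) algebra, to the chiral ring of a twisted $N=2$
superconformal field theory. This has been verified one family at a time,
recently for strings based on BMS-like algebras. In this paper we prove the
conjecture by means of two theorems. The first joins every TCFT whose
antighost zero mode squares to zero, and hence every string theory, to a
twisted $N=2$ theory by quasi-isomorphisms which preserve all operator
products. The second realises every differential graded BV algebra as the
weight zero subspace of a twisted $N=2$ theory. It also yields the refinement
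of the conjecture to homotopy BV algebras. We show by example that the
nilpotency hypotheses cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The standard source of two-dimensional topological conformal field theories
(TCFTs) is the twist of an $N=2$ superconformal field theory (SCFT), due to
Witten \cite{Witten} and to Eguchi and Yang \cite{EY}. One supercharge becomes
a BRST operator, and its cohomology is the chiral ring \cite{LVW}. Other TCFTs
do not visibly arise in this way, notably critical strings in generic
backgrounds and realisations of the Kazama algebra \cite{Kazama}. In all these
examples the BRST cohomology is a Batalin--Vilkovisky (BV) algebra, by the work
of Lian and Zuckerman \cite{LZ}.

Hidden $N=2$ algebras were found in noncritical strings in \cite{GRS,BLNW},
although there the $U(1)$ charge is not the ghost number. Getzler
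\cite{Getzler} obtained an $N=2$ algebra from the Kazama algebra by coupling it
to topological gravity. Figueroa-O'Farrill \cite{FO1,FO2} did the same for the
bosonic, NSR and $W_3$ strings. He conjectured that the BRST cohomology of
every TCFT is isomorphic as a BV algebra to the chiral ring of a twisted $N=2$
SCFT \cite{FO1}, and then that the two can be taken to be equivalent as
homotopy BV algebras \cite{FO2}. In \cite{FO3} he called the process
\emph{untwisting}, listed the $W_4$ and generalised $W$-strings as unchecked,
and asked for a conceptual proof.

The question has returned with the study of the BMS-like Lie algebras
$\hat\g_\lambda$, which extend the Virasoro algebra by a tensor density module.
Figueroa-O'Farrill and Vishwa verified the conjecture for all $\hat\g_\lambda$
strings \cite[Theorem~4.5]{FV}, and with Batlle and Gomis for their Weyl
extensions \cite{BFGV}. As in the earlier cases, the method is to tensor with a
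Koszul system, find corrections to the currents, and compute their operator
product expansions (OPEs). The corrections depend on the theory, and we know of
no earlier general result. The recent work \cite{CSY} concerns a different
question, namely $N=2$ structures carried by a semi-infinite cohomology itself.

In this paper we prove the conjecture. The idea is to discard the currents of
the TCFT and keep only six of their modes. When the antighost zero mode $G_0$
squares to zero, these modes represent a subalgebra $\p$ of the $N=2$ algebra,
whatever the OPEs of the currents may be. We coinduce from $\p$ to the algebra
of all modes which annihilate the vacuum, and then induce to the whole $N=2$
algebra. Both steps produce vertex algebras, and neither changes the
cohomology. For a general TCFT we first build a vertex algebra with a
$\p$-action out of its BV algebra.

The individual tools have precedents. The convolution product on a coinduced
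module is classical \cite{Blattner}, and our use of it is suggested by the
treatment of coordinate changes in \cite{FBZ}. The induction step is a crossed
product of the kind considered by Beilinson and Drinfeld \cite[\S3.7]{BD}; see
also \cite{Li}. The vertex algebra that we attach to a BV algebra is modelled
on the envelope of a vertex algebroid \cite{GMS}. We prove all three
constructions in the form in which we need them.

The paper is organised as follows. Section~\ref{sec:prelim} fixes the
definitions and the notions of equivalence. Section~\ref{sec:ind} carries out
the coinduction and the induction. Section~\ref{sec:untwist} contains the two
untwisting theorems, Theorems~\ref{thm:one} and~\ref{thm:two}, and deduces the
conjecture and its homotopy refinement. In Section~\ref{sec:obstr} we exhibit
two obstructions which can occur when $G_0^2\neq0$. The first of them shows
that the axiom $\Delta^2=0$, believed in \cite{FO2} to be redundant, is
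independent of the others. Section~\ref{sec:concl} summarises the results, and
the longer verifications are collected in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Vertex algebras are vertex superalgebras over $\CC$ in the sense of
\cite{Kac}, with vacuum $\vac$, translation operator $\partial$ and fields
$Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. The bracket $[a\,b]_n$ of \cite{FO2,FV} is
$a_{(n-1)}b$. The parity of $a$ is $|a|$, and all commutators are graded.

\subsection{Algebraic formalism for TCFTs}

We follow \cite[\S2]{FO2}.

\begin{definition}\label{def:tcft}
A \emph{TCFT} is a vertex algebra $V$ with even states $T,J$ and odd states
$G^\pm$, whose modes
\[
L_n=T_{(n+1)},\qquad G_n=G^-_{(n+1)},\qquad J_n=J_{(n)},\qquad Q_n=G^+_{(n)}
\]
satisfy the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item The $L_n$ obey the Virasoro algebra with zero central charge, and
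$L_{-1}=\partial$. The operators $L_0$ and $J_0$ are diagonalisable, with
eigenvalues in $\frac12\ZZ$ (the \emph{weight}) and in $\ZZ$ (the \emph{ghost
number}). The states $J,G^+,G^-$ have weights $1,1,2$ and ghost numbers
$0,1,-1$.
\item The \emph{BRST operator} $Q=Q_0$ squares to zero.
\item $T=QG^-$.
\end{enumerate}
It follows that $[Q,G_n]=L_n$. Hence the cohomology $H(V)$ of $Q$ is that of
the weight zero subspace $V_0$, and $G_0$ induces an operator $\Delta$ on it.
The last condition is
\begin{enumerate}[label=(T\arabic*),resume]
\item $\Delta^2=0$.
\end{enumerate}
\end{definition}

In \cite{FO2} the weights are integers and the parity is the ghost number
modulo $2$. We relax this in order to include superstrings. All our
constructions preserve the narrower convention.

\begin{definition}
A \emph{dg BV algebra} is a unital supercommutative associative algebra $A$,
graded by ghost number, with an odd derivation $\delta$ of degree $1$ and an
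odd operator $\Delta$ of degree $-1$. We require that
$\delta^2=\Delta^2=[\delta,\Delta]=0$, that $\Delta1=0$, and that for each
$a\in A$ the operator $D_a$ defined by
\begin{equation}\label{eq:bracket}
D_ab=\{a,b\}=\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\,\Delta b
\end{equation}
be a derivation. A \emph{BV algebra} is a dg BV algebra with $\delta=0$.
\end{definition}

For any TCFT, the product $a_{(-1)}b$ and the operator $\Delta$ make $H(V)$ a
BV algebra \cite{LZ}, \cite[\S2]{FO2}.

\subsection{The twisted $N=2$ algebra}

Let $\s$ be the Lie superalgebra spanned by even elements $L_n,J_n$, odd
elements $G_n,Q_n$ ($n\in\ZZ$) and a central element $\mathsf d$, with
$[G_m,G_n]=[Q_m,Q_n]=0$ and
\begin{equation}\label{eq:N2}
\begin{aligned}
{[L_m,L_n]}&=(m-n)L_{m+n}, & [J_m,J_n]&=m\,\delta^0_{m+n}\mathsf d,\\
[L_m,G_n]&=(m-n)G_{m+n}, & [J_m,G_n]&=-G_{m+n},\\
[L_m,Q_n]&=-nQ_{m+n}, & [J_m,Q_n]&=Q_{m+n},\\
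[L_m,J_n]&=-nJ_{m+n}-\tbinom{m+1}{2}\delta^0_{m+n}\mathsf d,\quad &
[G_m,Q_n]&=L_{m+n}+nJ_{m+n}+\tbinom{m+1}{2}\delta^0_{m+n}\mathsf d.
\end{aligned}
\end{equation}

\begin{definition}
A \emph{twisted $N=2$ SCFT} is a TCFT whose modes obey \eqref{eq:N2}, with
$\mathsf d$ acting as a scalar $d$. Its BRST cohomology is its \emph{chiral
ring}. The central charge before twisting is $3d$.
\end{definition}

As in \cite{FO1,FO2,FO3,FV}, unitarity is not required. It could not be: in a
unitary theory every class has a representative killed by $G_0$ \cite{LVW}, so
that $\Delta=0$.

We write $X_{(n)}$, with $X\in\{T,J,G^\pm\}$, for the basis elements of $\s$,
as in Definition~\ref{def:tcft}. We shall use the subalgebras
\begin{gather*}
\s_+=\operatorname{span}\{X_{(n)}:n\geq0\},\qquad
\s_-=\operatorname{span}\{X_{(n)}:n<0\},\qquad
\n=\operatorname{span}\{L_n,G_n,J_n,Q_n:n\geq1\},\\
\p_0=\operatorname{span}\{L_0,G_0,J_0,Q_0\},\qquad
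\p=\operatorname{span}\{L_{-1},G_{-1}\}\oplus\p_0 .
\end{gather*}
As vector spaces, $\s=\s_-\oplus\s_+\oplus\CC\mathsf d$ and $\s_+=\p\oplus\n$.
Moreover $[\p_0,\n]\subset\n$ and $[Q,\s_-]\subset\s_-$. A module over $\s_+$
or $\s$ is \emph{smooth} if each vector is killed by all $X_{(n)}$ with $n$
large enough.

For $n\in\ZZ$ put
\begin{equation}\label{eq:tau}
\tau_z(X_{(n)})=\sum_{j\geq0}\binom nj z^{n-j}X_{(j)},\qquad
\tau_z(\mathsf d)=0 .
\end{equation}
Since $[L_{-1},X_{(n)}]=-nX_{(n-1)}$, the restriction of $\tau_z$ to $\s_+$ is
the homomorphism $\exp(-z\ad L_{-1})\colon\s_+\to\s_+[z]$. It maps $\p$ to
$\p[z]$. We say that $Y$ is \emph{covariant} under $x$ if, for all $a$,
\begin{equation}\label{eq:cov}
[x,Y(a,z)]=Y(\tau_z(x)a,z).
\end{equation}
For $x=X_{(n)}$ in a TCFT this is the usual commutator formula.

\subsection{Equivalences}

\begin{definition}\label{def:pre}
A \emph{pre-TCFT} is a vertex algebra with even operators $L_{-1}=\partial$,
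$L_0$, $J_0$ and odd operators $Q$, $G_{-1}$, $G_0$, under which $Y$ is
covariant. These must obey the brackets of $\p$, except possibly
$[G_m,G_n]=0$, and $L_0,J_0$ must be diagonalisable as in (T1). A pre-TCFT is
\emph{strict} if $G_0^2=0$.
\end{definition}

Conditions (T1)--(T3) make $V$ a pre-TCFT. In any pre-TCFT the six operators
kill $\vac$, by \eqref{eq:cov} with $a=\vac$. Applying $\ad L_{-1}$ to
$[G_0,G_0]=0$ gives first $[G_{-1},G_0]=0$ and then $[G_{-1},G_{-1}]=0$. A
strict pre-TCFT is therefore a $\p$-module.

\begin{definition}
Two TCFTs are \emph{cohomologically equivalent} if their BRST cohomologies are
isomorphic as BV algebras. A \emph{quasi-isomorphism} of pre-TCFTs is a
homomorphism of vertex algebras which commutes with the six operators and
induces an isomorphism in cohomology. Two pre-TCFTs are \emph{strongly
equivalent} if they are joined by a finite chain of quasi-isomorphisms, in
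either direction.
\end{definition}

The first notion is that of \cite{FO1,FO2,FV}, and strong equivalence implies
it. A quasi-isomorphism also commutes with every operation built from the
products $a_{(n)}b$ and the six operators, including the chain homotopies of
\cite{LZ}.

\section{Coinduction and induction of vertex algebras}\label{sec:ind}

In this section we pass from an action of $\p$ to an action of $\s$. We do so
first for modules, and then supply the operator products.

\subsection{The underlying complexes}

Let $V$ be a $\p$-module. Grade the enveloping algebra $U=U(\s_+)$ by giving
$L_n,G_n,J_n,Q_n$ degree $n$. The coinduced module consists of the linear maps
$\phi\colon U\to V$, written $u\mapsto\ev u\phi$, such that
$\ev{pu}\phi=p\ev u\phi$ for $p\in\p$. The action of $x\in\s_+$ is
$\ev u{x\phi}=\ev{ux}\phi$. Let $\cC(V)$ be the submodule of those $\phi$ for
which $\ev{U_k}\phi=0$ when $k$ is large enough. For $d\in\CC$ put
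\[
\cN_d(V)=\Ind\cC(V)=U(\s)\otimes_{U(\s_+\oplus\CC\mathsf d)}\cC(V),
\]
where $\mathsf d$ acts on $\cC(V)$ as $d$. There are $\p$-equivariant maps
\begin{equation}\label{eq:roof}
V\xleftarrow{\ \epsilon\ }\cC(V)\xrightarrow{\ \iota\ }\cN_d(V),\qquad
\epsilon(\phi)=\ev1\phi,\quad\iota(\phi)=1\otimes\phi .
\end{equation}
Since $\ev u\phi=\epsilon(u\phi)$,
\begin{equation}\label{eq:unique}
\ker\epsilon\ \text{ contains no nonzero $\s_+$-submodule.}
\end{equation}
We write $\cO=\cC(\CC)$, where $\CC$ is the trivial $\p$-module.

\begin{lemma}\label{lem:complex}
The modules $\cC(V)$ and $\cN_d(V)$ are smooth. There are isomorphisms
\[
\cC(V)\cong\cO\otimes V,\qquad\cN_d(V)\cong U(\s_-)\otimes\cO\otimes V
\]
compatible with $Q$, $L_0$ and $J_0$. Both $\cO$ and $U(\s_-)$ have
non-negative weights and finite-dimensional weight spaces, and both equal
$\CC$ in weight zero. The maps $\epsilon$ and $\iota$ induce isomorphisms in
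$Q$-cohomology.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
\begin{equation}\label{eq:pbw}
U_l=\bigoplus_{m\geq0}U(\p)_{-m}\otimes U(\n)_{l+m}.
\end{equation}
Thus $\phi$ is freely determined by its restriction to $U(\n)$, and lies in
$\cC(V)$ exactly when it kills $U(\n)_k$ for large $k$. As $U(\n)_k$ is
finite-dimensional, $\cO=\bigoplus_{k\geq0}U(\n)_k^*$ and
$\cC(V)\cong\cO\otimes V$. If $\ev{U_k}\phi=0$ for all $k>M$, then $U_k\phi=0$
for all $k>M$. So $\cC(V)$ is smooth, and so is $\cN_d(V)$, by induction on the
length of a PBW monomial.

For $x\in\p_0$ and $u\in U(\n)$ we have
$\ev u{x\phi}=\ev{[u,x]}\phi+(-1)^{|u||x|}x\ev u\phi$, with $[u,x]\in U(\n)$.
Hence $\cC(V)\cong\cO\otimes V$ as $\p_0$-modules, and $U(\n)_k^*$ has weight
$k$. Since $[Q,G_0]=L_0$, it follows that $H(\cO)=\CC$.

By PBW again, $\cN_d(V)\cong U(\s_-)\otimes\cC(V)$, where $Q,L_0,J_0$ act on
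the first factor by commutators. All weights of $\s_-$ are positive. The
complex $\s_-$ is acyclic, because $[Q,G_n]=L_n$ for $n\leq-2$ and
$[Q,J_n]=-Q_n$ for $n\leq-1$. Symmetrisation identifies the complexes
$\Sym(\s_-)$ and $U(\s_-)$, so $H(U(\s_-))=\CC$. The last assertion now follows
from the K\"unneth formula.
\end{proof}

\subsection{Covariant fields}

We shall check the vertex algebra axioms by showing that their failure is
covariant. Let $\cC$ be a smooth $\s_+$-module with an even
$\s_+$-covariant map $Y\colon\cC\otimes\cC\to\cC((z))$. Let $\mathfrak k$ be
$\s_+$ or $\s$, and let $M$ be a $\mathfrak k$-module with an even
$\mathfrak k$-covariant map $Y_M\colon\cC\otimes M\to M((z))$. Define
\begin{align*}
S(a)&=Y_M(L_{-1}a,z)-\tfrac{d}{dz}Y_M(a,z),\\
R(a,b)&=[Y_M(a,z),Y_M(b,w)]-\Res_y\delta(z,w+y)\,Y_M\big(Y(a,y)b,w\big),
\end{align*}
where $\delta(z,w+y)=\sum_{n\in\ZZ}z^{-n-1}(w+y)^n$ is expanded in
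non-negative powers of $y$. We extend $S$ and $R$ linearly over Laurent
polynomials in $z$ and $w$. The residue is a finite combination of derivatives
of $\delta(z,w)$, so $R(a,b)=0$ implies that $Y_M(a,z)$ and $Y_M(b,w)$ are
mutually local.

\begin{lemma}\label{lem:defect}
For all $x\in\mathfrak k$,
\[
[x,S(a)]=S(\tau_z(x)a),\qquad
[x,R(a,b)]=R(\tau_z(x)a,b)+(-1)^{|x||a|}R(a,\tau_w(x)b).
\]
Moreover $x\mapsto\tau_z(x)$ is a representation of $\s$ on $\cC[z,z^{-1}]$.
\end{lemma}

The proof is in Appendix~\ref{app:defect}.

\subsection{Coinduction}

For the rest of this section $V$ is a strict pre-TCFT and $\cC=\cC(V)$. Let
$x\in\s_+$ act on $\cC[z]\otimes\cC$ as $\tau_z(x)\otimes1+1\otimes x$. By
\eqref{eq:cov}, the $\CC[z]$-linear map
\[
\mu_z\colon\cC[z]\otimes\cC\to V((z)),\qquad
\mu_z(\phi\otimes\psi)=Y(\epsilon\phi,z)\,\epsilon\psi,
\]
is $\p$-equivariant. Therefore
\begin{equation}\label{eq:conv}
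\ev u{Y(\phi,z)\psi}=\mu_z\big(u\cdot(\phi\otimes\psi)\big),\qquad u\in U,
\end{equation}
defines a formal series $Y(\phi,z)\psi$ with coefficients in the coinduced
module. The following estimate is proved in Appendix~\ref{app:estimate}.

\begin{lemma}\label{lem:estimate}
For $\phi,\psi\in\cC$ there is an integer $K$ such that
$\ev{U(\n)_k}{Y(\phi,z)\psi}\subset z^{k-K}V[[z]]$ for all $k\geq0$.
\end{lemma}

Thus $Y(\phi,z)\psi$ has a pole of order at most $K$, and each of its
coefficients kills $U(\n)_k$ for large $k$. In other words,
$Y(\phi,z)\psi\in\cC((z))$. Let $\vac\in\cC$ be the $\s_+$-invariant vector
which sends $1\in U$ to the vacuum of $V$ and kills $U\s_+$.

\begin{proposition}\label{prop:coind}
With these definitions $\cC$ is a vertex algebra with $\partial=L_{-1}$, its
fields are $\s_+$-covariant, and $\epsilon$ is a surjective homomorphism of
vertex algebras.
\end{proposition}

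\begin{proof}
Replacing $u$ by $ux$ in \eqref{eq:conv} gives covariance under $x\in\s_+$.
Taking $u=1$ gives $\epsilon(Y(\phi,z)\psi)=Y(\epsilon\phi,z)\epsilon\psi$.
With $M=\cC$, consider the four families of series
\[
Y(\vac,z)\psi-\psi,\qquad Y(\phi,z)\vac-e^{zL_{-1}}\phi,\qquad
S(\phi)\psi,\qquad R(\phi,\psi)\chi,
\]
where $\phi,\psi,\chi$ range over $\cC$. The coefficients of each family span
an $\s_+$-submodule. For the first two this follows from covariance, from
$\s_+\vac=0$ and from $xe^{zL_{-1}}=e^{zL_{-1}}\tau_z(x)$. For the last two it
is Lemma~\ref{lem:defect}. All four submodules lie in $\ker\epsilon$, because
$V$ is a vertex algebra, and so they vanish by \eqref{eq:unique}. Together with
covariance under $L_{-1}$, this gives the vacuum, translation and locality
axioms. Surjectivity of $\epsilon$ follows from Lemma~\ref{lem:complex}.
\end{proof}

\subsection{Induction}

We use the existence theorem \cite[Theorem~4.5]{Kac}, which reads as follows.
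Let $N$ be a superspace with an even vector $\vac$ and an even operator
$\partial$ killing it. Let $a^i(z)$ be mutually local fields with
$[\partial,a^i(z)]=\frac d{dz}a^i(z)$, whose modes generate $N$ from $\vac$.
Suppose that the $a^i(z)\vac$ are regular at $z=0$, with linearly independent
values $a^i$. Then $N$ has a unique vertex algebra structure with vacuum
$\vac$, translation operator $\partial$ and $Y(a^i,z)=a^i(z)$.

\begin{proposition}\label{prop:ind}
The module $\cN=\cN_d(V)$ is a twisted $N=2$ SCFT whose modes are given by the
action of $\s$, and $\iota$ is an injective homomorphism of vertex algebras.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:defect}, $\cC_z=\cC[z,z^{-1}]$ is an $\s$-module on which
$\mathsf d$ acts as zero. The natural $\s$-map
$\Ind(\cC_z\otimes\cC)\to\cC_z\otimes\Ind\cC$ is an isomorphism, since it is
one on the graded spaces associated with the PBW filtrations. Hence the
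$(\s_+\oplus\CC\mathsf d)$-map
$Y\colon\cC_z\otimes\cC\to\cC((z))\subset\cN((z))$ extends uniquely to an
$\s$-map
\[
Y_\cN\colon\cC_z\otimes\cN\to\cN((z)).
\]
By uniqueness it is $\CC[z,z^{-1}]$-linear. We thus have $\s$-covariant fields
$Y_\cN(a,z)$, $a\in\cC$, which restrict to $Y(a,z)$ on $\cC$.

Take $M=\cN$ in Lemma~\ref{lem:defect}. The vectors killed by all $S(a)$ and
$R(a,b)$ form an $\s$-submodule. It contains $\cC$ by
Proposition~\ref{prop:coind}, so it is all of $\cN$. The fields $Y_\cN(a,z)$
are therefore mutually local, and
$[L_{-1},Y_\cN(a,z)]=\frac d{dz}Y_\cN(a,z)$.

The four series $X(z)=\sum_nX_{(n)}z^{-n-1}$ are fields because $\cN$ is
smooth. They are mutually local and translation covariant by \eqref{eq:N2}, and
$X(z)\vac$ is regular because $\s_+\vac=0$. Covariance of $Y_\cN$ reads
\[
[X(z),Y_\cN(a,w)]=\sum_{j\geq0}\tfrac1{j!}\,\partial_w^j\delta(z,w)\,
Y_\cN(X_{(j)}a,w).
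\]
This sum is finite, so $X(z)$ is local with $Y_\cN(a,w)$. Now apply the
existence theorem, with $\partial=L_{-1}$, to the $X(z)$ and to the
$Y_\cN(a,z)$ for $a$ in a homogeneous basis of $\cC$. It makes $\cN$ a vertex
algebra containing $\cC$, in which $X(z)$ is the field of $X_{(-1)}\vac$. The
operators $L_0$ and $J_0$ are diagonalisable by Lemma~\ref{lem:complex}. The
rest of (T1)--(T4) follows from \eqref{eq:N2}.
\end{proof}

The construction introduces no ideals, as we show in Appendix~\ref{app:simple}.

\begin{proposition}\label{prop:simple}
If $V$ is a simple vertex algebra, then so is $\cN_d(V)$, for every $d$.
\end{proposition}

\section{Untwisting theorems}\label{sec:untwist}

We now present two theorems. The first keeps all the operator products of the
given theory, under a hypothesis which every string theory satisfies. The
second keeps only the BV structure, and applies to every TCFT.

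\subsection{Untwisting 1: string theories}

\begin{theorem}\label{thm:one}
Let $V$ be a TCFT with $G_0^2=0$, or more generally a strict pre-TCFT, and let
$d\in\CC$. Then $V$ is strongly equivalent, through the two maps
\eqref{eq:roof}, to the twisted $N=2$ SCFT $\cN_d(V)$ with $\mathsf d=d$.
Furthermore:
\begin{enumerate}
\item if $V$ is simple, so is $\cN_d(V)$;
\item if the weights of $V$ are bounded below and its weight spaces are
finite-dimensional, the same holds for $\cN_d(V)$;
\item if $V$ has no negative weights, neither has $\cN_d(V)$, and both maps are
isomorphisms in weight zero.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:complex} and Propositions~\ref{prop:coind}
and~\ref{prop:ind}, $\cC(V)$ is a strict pre-TCFT, $\cN_d(V)$ is a twisted
$N=2$ SCFT, and $\epsilon$ and $\iota$ are quasi-isomorphisms. Part (1) is
Proposition~\ref{prop:simple}. Parts (2) and (3) follow from the tensor
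decompositions in Lemma~\ref{lem:complex}.
\end{proof}

In a string theory $G^-$ is the Virasoro antighost $b$. Since $b(z)b(w)$ is
regular, $G_0^2=0$. This does not depend on the remaining constraints, which may
be fermionic or may close nonlinearly.

\begin{corollary}\label{cor:strings}
Every TCFT in which $G^-(z)G^-(w)$ is regular is strongly equivalent to a
twisted $N=2$ SCFT.
\end{corollary}

For the $\hat\g_\lambda$ strings, whose TCFT is written down in
\cite[Lemma~4.6]{FV}, this implies \cite[Theorem~4.5]{FV}. It also covers the
strings of \cite{FO2,BFGV}, and every $W$-string possessing a BRST operator
with $Qb=T$, such as the $W_4$ string left open in \cite{FO3}.

\begin{remark}
Lemma~\ref{lem:complex} holds for any $\p$-module. It therefore applies to BRST
complexes which are not vertex algebras, such as those at fixed nonzero
momentum or in another picture. It realises their cohomology, with its ghost
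number and the operator $\Delta$, as that of a smooth $\s$-module.
\end{remark}

\subsection{Untwisting 2: arbitrary BV algebras}

\begin{theorem}\label{thm:two}
Let $A$ be a dg BV algebra and let $d\in\CC$. There is a twisted $N=2$ SCFT
$\cN$, with $\mathsf d=d$ and with no negative weights, whose weight zero
subspace is isomorphic to $A$. The isomorphism preserves ghost number and takes
$a_{(-1)}b$, $Q$ and $G_0$ to the product, $\delta$ and $\Delta$.
\end{theorem}

By Theorem~\ref{thm:one}(3), it is enough to find a strict pre-TCFT with this
weight zero subspace and no negative weights. We obtain it from a current
algebra, using two lemmas which are proved in Appendix~\ref{app:bv}.

Let $\bar A$ be a copy of $A$ in which $\bar a$ has the opposite parity to $a$,
and ghost number one less. On $\fl=A\oplus\bar A$ define odd operators
$\sigma,\kappa$, and extend $\delta,\Delta$, by
\[
\sigma a=\bar a,\quad\sigma\bar a=0,\qquad
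\kappa\bar a=a,\quad\kappa a=0,\qquad
\delta\bar a=-\overline{\delta a},\qquad
\Delta\bar a=-\overline{\Delta a}.
\]
These four operators square to zero and anticommute, except that
$[\sigma,\kappa]=1$.

\begin{lemma}\label{lem:lie}
The brackets
\[
[a,b]=0,\qquad[\bar a,b]=\{a,b\},\qquad
[\bar a,\bar b]=(-1)^{|a|+1}\overline{\{a,b\}}
\]
make $\fl$ a Lie superalgebra. The operators $\delta,\Delta,\sigma$ are
derivations, and $\kappa[x,y]=[\kappa x,y]=(-1)^{|x|}[x,\kappa y]$.
\end{lemma}

Let $W=U(\fl[t,t^{-1}])\otimes_{U(\fl[t])}\CC$ be the affine vertex algebra of
$\fl$ at level zero. It is generated by the fields
$x(z)=\sum_n(xt^n)z^{-n-1}$, $x\in\fl$. On $\fl[t,t^{-1}]$ let $J_0$ be the
ghost number, and put
\begin{equation}\label{eq:loop}
L_{-1}=-\partial_t,\quad L_0=-t\partial_t-\kappa\sigma,\quad
G_{-1}=\sigma,\quad G_0=\Delta+t\sigma,\quad Q=\delta-\kappa\partial_t .
\end{equation}

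\begin{lemma}\label{lem:W}
These operators define an action of $\p$ on $\fl[t,t^{-1}]$ by derivations
which preserve $\fl[t]$. The induced action on $W$, with $\p\vac=0$, makes $W$
a strict pre-TCFT.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The elements $at^n$ and $\bar at^n$ have weights $-n-1$ and $-n$. Hence $W$ has
no negative weights, and $W_0=\Sym(At^{-1})\vac$. Define a surjection
\[
\pi\colon W_0\to A,\qquad
\pi\big((a_1t^{-1})\cdots(a_rt^{-1})\vac\big)=a_1\cdots a_r .
\]
The weight zero part of $\mathfrak e=\p\ltimes\fl[t,t^{-1}]$ is
$\mathfrak e_0=\p_0\oplus At^{-1}\oplus\bar At^0$. The map $\pi$ preserves
ghost number, and intertwines $at^{-1}$ with the operator $m_a$ of
multiplication by $a$. It intertwines $\bar at^0$ with $D_a$ and $Q$ with
$\delta$, since these are derivations which agree on generators. Finally,
\[
[G_0,at^{-1}]=(\Delta a)t^{-1}+\bar at^0,\qquad
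[\Delta,m_a]=m_{\Delta a}+D_a,\qquad G_0\vac=0,\qquad\Delta1=0,
\]
so $\pi G_0=\Delta\pi$ by induction on $r$. Thus $\ker\pi$ is stable under
$\mathfrak e_0$.

Let $I=U(\mathfrak e)\ker\pi$. It is stable under $\p$ and under the modes of
the generating fields, so it is an ideal and $V_A=W/I$ is a strict pre-TCFT.
The elements of $\mathfrak e$ of negative weight kill $W_0$. By PBW, $I$ is
therefore obtained from $\ker\pi$ by applying elements of positive weight only,
and $I\cap W_0=\ker\pi$. Hence $\pi$ identifies the weight zero subspace of
$V_A$ with $A$. It respects the product because the $(-1)$-mode of the state
$(at^{-1})\vac$ is $at^{-1}$. Now take $\cN=\cN_d(V_A)$ and apply
Theorem~\ref{thm:one}(3).
\end{proof}

Taking $\delta=0$, and in particular $A=H(V)$, proves the conjecture of
\cite{FO1} in the form stated in \cite{FO2,FO3}.

\begin{corollary}\label{cor:conj}
Every BV algebra is the chiral ring of a twisted $N=2$ SCFT. In particular,
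every TCFT is cohomologically equivalent to a twisted $N=2$ SCFT.
\end{corollary}

We turn to the refinement in \cite{FO2}, taking parity to be ghost number
modulo $2$. A \emph{homotopy BV algebra} is an algebra over the cofibrant
resolution of the BV operad constructed in \cite{GTV}. Two of them are
\emph{homotopy equivalent} if they are joined by a chain of quasi-isomorphisms.
By the rectification theorem \cite{Hinich,GTV}, each is homotopy equivalent to
a dg BV algebra, possibly without unit. In a twisted $N=2$ SCFT with no
negative weights, the weight zero subspace is a dg BV algebra which carries all
the cohomology. It defines the homotopy BV type of the theory (compare
\cite[Theorem~28]{GTV}).

\begin{corollary}\label{cor:homotopy}
Every homotopy BV algebra whose cohomology has a unit is homotopy equivalent to
a twisted $N=2$ SCFT with no negative weights. In particular this holds for the
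BRST complex of any TCFT, with any homotopy BV structure which induces the BV
structure of its cohomology.
\end{corollary}

\begin{proof}
Rectify to a dg BV algebra $B$, possibly without unit, and let $e\in B$ be a
cocycle of degree zero representing the unit of $H(B)$. Adjoin a unit to form
$B_+=\CC1\oplus B$, with $\delta1=\Delta1=0$, and put $A=B_+[e^{-1}]$.
Differential operators extend uniquely to a localisation, with the same order,
so $A$ is a dg BV algebra. As a complex it is the direct limit of $B_+$ under
multiplication by $e$. Since $[e]$ is idempotent, $H(A)=[e]H(B_+)=H(B)$. Thus
$B\to A$ is a quasi-isomorphism, and Theorem~\ref{thm:two} applies to $A$.
\end{proof}

\section{Case $G_0^2\neq0$: two obstructions}\label{sec:obstr}

Corollary~\ref{cor:conj} assumes, through (T4), that $G_0^2$ vanishes in
cohomology. Theorem~\ref{thm:one} assumes that it vanishes on the complex.
Neither assumption can be dropped.

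\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item There is a theory which satisfies \textup{(T1)--(T3)} but not
\textup{(T4)}. No isomorphism of its cohomology with a chiral ring can preserve
$\Delta$.
\item There is a TCFT, satisfying \textup{(T1)--(T4)}, which is not strongly
equivalent to any twisted $N=2$ SCFT.
\end{enumerate}
\end{theorem}

The proof uses a deformation of $G^-$ and a secondary operation in cohomology.

\subsection{Deforming the antighost}

The following is a chiral version of changing the volume form in an odd
Laplacian, which is known to spoil its nilpotency in general \cite{KV}.

\begin{lemma}\label{lem:deform}
Let $\cN$ and $A$ be as in Theorem~\ref{thm:two}, and let $f\in A$ be even, of
ghost number zero, with $\delta f=0$. Then $J$, $G^+$ and
\[
\tilde G^-=G^--\partial G_{-1}f,\qquad\tilde T=T-\partial^2f
\]
satisfy \textup{(T1)--(T3)}. On $A$ we have $\tilde G_0=\Delta+D_f$, and on all
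of $\cN$ we have $\tilde G_{-1}^2=[\tilde G_0,\tilde G_{-1}]=0$.
\end{lemma}

\begin{proof}
Put $f_n=f_{(n-1)}$. As there are no negative weights, $f$ is primary and has
regular OPE with itself. So $[L_m,f_n]=-(m+n)f_{m+n}$ and $[f_m,f_n]=0$. The
modes $\tilde L_n=L_n-n(n+1)f_n$ then satisfy
\[
[\tilde L_m,\tilde L_n]=(m-n)L_{m+n}+(m+n)\big(n(n+1)-m(m+1)\big)f_{m+n}
=(m-n)\tilde L_{m+n},
\]
and they agree with $L_n$ for $n=-1,0$. Also $Q\tilde G^-=\tilde T$, because
$Qf=0$. This gives (T1)--(T3).

We have $\tilde G_{-1}=G_{-1}$ and $\tilde G_0=G_0+(G_{-1}f)_{(0)}$. By
\eqref{eq:cov}, $[G_0,f_{(-1)}]=(G_0f)_{(-1)}+(G_{-1}f)_{(0)}$, so
$(G_{-1}f)_{(0)}$ acts on $A$ as $D_f$. Lastly,
$[G_{-1},(G_{-1}f)_{(0)}]=(G_{-1}^2f)_{(0)}=0$.
\end{proof}

\subsection{A secondary operation}

Let $V$ be a pre-TCFT with $\Delta^2=0$ on $H=H(V)$. The even operators
\[
P=G_0^2,\qquad P'=[G_0,G_{-1}],\qquad P''=G_{-1}^2
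\]
commute with $Q$ and have weights $0,1,2$. On $V_0\otimes V_0$ put
$\hat P=P\otimes1+1\otimes P$ and
\[
\mu(a\otimes b)=a_{(-1)}b,\qquad
h(a\otimes b)=(G_0P'a)_{(0)}b+\tfrac12(G_0P''a)_{(1)}b .
\]
Applying \eqref{eq:cov} twice gives $[P,Y(a,z)]=Y((P+zP'+z^2P'')a,z)$. Taking
the constant term and using $[Q,G_0]=L_0$, we find
\begin{equation}\label{eq:h}
P\mu-\mu\hat P=Qh+hQ .
\end{equation}

Let $\alpha\in H$ be even with $\alpha^2=0$. Choose an even representative
$a\in V_0$, and odd elements $e,a'\in V_0$ with $Qe=\mu(a\otimes a)$ and
$Qa'=Pa$. By \eqref{eq:h},
\begin{equation}\label{eq:omega}
\omega=Pe-h(a\otimes a)-\mu(a'\otimes a+a\otimes a')
\end{equation}
is a cocycle.

\begin{lemma}\label{lem:massey}
The class $\Omega(\alpha)$ of $\omega$ in $H/(\alpha H+H\alpha)$ depends only
on $\alpha$. It is preserved by strong equivalences, and it vanishes if $V$ is
strict.
\end{lemma}

\begin{proof}
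Changing $e$ by a cocycle changes $\omega$ by a coboundary, since $\Delta^2=0$.
Changing $a'$ by a cocycle changes $[\omega]$ by an element of
$\alpha H+H\alpha$. Let $a_1=a+Qr$ be another representative, with $r$ odd, and
put $\zeta=r\otimes a_1+a\otimes r$. Then $Q\zeta=a_1\otimes a_1-a\otimes a$,
so we may take $e_1=e+\mu\zeta$ and $a_1'=a'+Pr$. Expanding both sides shows
that
\[
(a_1'\otimes a_1+a_1\otimes a_1')-(a'\otimes a+a\otimes a')
=\hat P\zeta+Q(r\otimes a_1'-a'\otimes r).
\]
Up to a coboundary, $\omega$ therefore changes by
$P\mu\zeta-hQ\zeta-\mu\hat P\zeta=Qh\zeta$. This proves independence of the
choices. A quasi-isomorphism preserves the condition $\Delta^2=0$ in both
directions and commutes with $P$, $\mu$ and $h$, so it preserves $\Omega$. If
$V$ is strict then $P=0$ and $h=0$, and we may take $a'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $A$ be the free supercommutative algebra on even generators $a,v,f$ of
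ghost numbers $2,2,0$ and odd generators $e,\theta,\eta$ of ghost numbers
$3,1,-1$. For $s\in\{0,1\}$ put
\[
\delta=s\,a^2\partial_e,\qquad
\Delta=\theta\partial_v+\eta\partial_f+v\partial_e\partial_f
-\theta\partial_e\partial_\eta .
\]
Each term of $\Delta$ squares to zero and anticommutes with $\delta$. The only
nonzero anticommutators among the terms are
$[\theta\partial_v,v\partial_e\partial_f]=\theta\partial_e\partial_f$ and
$[\eta\partial_f,-\theta\partial_e\partial_\eta]=-\theta\partial_e\partial_f$,
which cancel. As $\Delta$ has order two and kills $1$, $A$ is a dg BV algebra.
Apply Theorem~\ref{thm:two}, and deform by $f$ as in Lemma~\ref{lem:deform}.
Since $D_f=v\partial_e$, on the weight zero subspace $A$ we have
\[
\tilde G_0^2=(\Delta+v\partial_e)^2=\theta\partial_e .
\]

For $s=0$ the cohomology is $A$, and $\tilde G_0^2e=\theta\neq0$. This proves
(1).

For $s=1$ the cohomology is $H=\CC[a,v,f]/(a^2)\otimes\Lambda(\theta,\eta)$.
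Every class has a representative not involving $e$, so (T4) holds. Take
$\alpha=[a]$. Then $Qe=a^2$ and $Pa=0$, so we may take $a'=0$, while $h=0$ by
Lemma~\ref{lem:deform}. Thus $\omega=\theta$, whose class does not lie in
$\alpha H=H\alpha$. Twisted $N=2$ SCFTs are strict, so (2) follows from
Lemma~\ref{lem:massey}.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

For a theory satisfying (T1)--(T3) we have established the following.
\begin{enumerate}
\item Its BRST cohomology, with its product and $\Delta$, is the chiral ring of
a twisted $N=2$ SCFT if and only if $\Delta^2=0$.
\item Any homotopy BV structure which lifts that BV algebra is also realised by
a twisted $N=2$ SCFT.
\item If $G_0^2=0$, as in every string theory, the equivalence can be chosen to
preserve all operator products. This can fail if one only has $\Delta^2=0$.
\end{enumerate}

Our equivalences preserve the modes in $\p$, but they are not asserted to
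preserve the currents $T,J,G^\pm$. Nor do we claim that $\cN_d(V)$ is the
tensor product of the vertex algebra $V$ with a Koszul system, which is the
form taken by the explicit models of \cite{Getzler,FO2,FV,BFGV}. It remains
open whether every string theory has a model of that form.

The condition $G_0^2=0$ is sufficient for strong equivalence to an $N=2$
theory, and the vanishing of $\Delta^2$ and $\Omega$ is necessary. It would be
interesting to extend these two to a complete sequence of obstructions.

\appendix

\section{Proofs and calculations}\label{app}

\subsection{Covariance}\label{app:defect}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
Let $x=X_{(n)}$ and write $\tau_z'(x)=\frac d{dz}\tau_z(x)$. From
\eqref{eq:tau} we get $\tau_z(x)L_{-1}=L_{-1}\tau_z(x)+\tau_z'(x)$. The
commutator of $x$ with $Y_M(L_{-1}a,z)$ therefore contains the extra term
$Y_M(\tau_z'(x)a,z)$. The $z$-derivative of \eqref{eq:cov} contains the same
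term. The two cancel in $[x,S(a)]$, leaving $S(\tau_z(x)a)$.

The commutator $[Y_M(a,z),Y_M(b,w)]$ transforms as claimed, by \eqref{eq:cov}.
For the other term of $R$, the $\s_+$-covariance of $Y$ gives
\[
\tau_w(x)Y(a,y)b=\sum_{j\geq i\geq0}\binom nj\binom ji w^{n-j}y^{j-i}\,
Y(X_{(i)}a,y)b+(-1)^{|x||a|}Y(a,y)\tau_w(x)b .
\]
By smoothness only finitely many $i$ occur, so each power of $y$ receives
finitely many contributions. The sum over $j$ equals $\binom ni(w+y)^{n-i}$. In
the presence of $\delta(z,w+y)$ we may replace $w+y$ by $z$, and the first term
becomes $Y(\tau_z(x)a,y)b$. This proves the formula for $R$.

For the last assertion, expand $[\tau_z(X_{(m)}),\tau_z(X'_{(n)})]$ and
$\tau_z([X_{(m)},X'_{(n)}])$ in the basis $X''_{(k)}$ of $\s_+$. Only finitely
many terms act nontrivially on a given vector of $\cC$. For fixed $X''$ and
$k$, each of the two coefficients is a polynomial in $(m,n)$ multiplied by the
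same power of $z$. The two polynomials agree for all $m,n\geq1$, because
$\tau_z$ is a homomorphism on $\s_+$. Hence they agree for all $m,n\in\ZZ$.
\end{proof}

\subsection{The order of the poles}\label{app:estimate}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Choose $M$ such that $\phi$ and $\psi$ kill $U_k$ for all $k>M$. The space
$E=\ev{U(\n)}\phi+\ev{U(\n)}\psi$ is finite-dimensional. So is
$F=U(\p_0)E+G_{-1}U(\p_0)E$, because $L_0,J_0$ are diagonalisable and $G_0,Q$
are odd. Choose $\nu$ with $Y(F,z)E\subset z^{-\nu}V[[z]]$. For $m\geq1$ we
have $U(\p)_{-m}=L_{-1}^mU(\p_0)+L_{-1}^{m-1}G_{-1}U(\p_0)$. Since
$L_{-1}=\partial$ on $V$, it follows that for all $m\geq0$
\[
Y(U(\p)_{-m}E,z)E\subset z^{-m-\nu}V[[z]].
\]
When $\phi$ is evaluated on \eqref{eq:pbw}, only the terms with $m\leq M-l$
survive. Therefore, for every $l\in\ZZ$,
\[
Y(\ev{U_l}\phi,z)E\subset z^{l-M-\nu}V[[z]].
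\]
Extend $\tau_z$ to an algebra homomorphism $U\to U[z]$. As
$\tau_z(U_l)\subset\sum_{i\geq0}z^iU_{l-i}$, the same bound holds with
$\tau_z(U_l)$ in place of $U_l$.

Let $u\in U(\n)_k$ have coproduct $\sum u'\otimes u''$, with homogeneous
$u',u''\in U(\n)$. Then \eqref{eq:conv} reads
\begin{equation}\label{eq:sweedler}
\ev u{Y(\phi,z)\psi}=\sum(-1)^{|u''||\phi|}\,
Y(\ev{\tau_z(u')}\phi,z)\,\ev{u''}\psi .
\end{equation}
In a nonzero term $\deg u''\leq M$, so $\deg u'\geq k-M$. The lemma follows
with $K=2M+\nu$.
\end{proof}

\subsection{Simplicity}\label{app:simple}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
The inclusion $\CC\vac\subset V$ makes $\cO$ an $\s_+$-stable subalgebra of
$\cC=\cO\otimes V$. Let $f\in\cO$. By \eqref{eq:sweedler}, $f_{(n)}$ kills
$\cC$ for $n\geq0$, and $f_{(-1)}$ acts by multiplication in the factor $\cO$.
So does each $f_{(-k-1)}=\frac1{k!}(\partial^kf)_{(-1)}$. For $x\in\s_-$ and
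$n\geq0$, the operator $[x,f_{(n)}]=\Res_zz^nY(\tau_z(x)f,z)$ is a finite
combination of modes of elements of $\cO$. It therefore acts on $\cC$ as
multiplication by some $g_x\in\cO$. The weight zero component of $g_x$ is
$\Res_zz^n\ev{\tau_z(x)}f$.

Filter $\cN=U(\s_-)\otimes\cC$ by PBW degree, with associated graded space
$\Sym(\s_-)\otimes\cO\otimes V$. Commuting $f_{(n)}$, $n\geq0$, to the right
shows that it lowers the filtration by one. On the graded space it induces
$\sum_x\pm g_x\,\partial/\partial x$, where $x$ runs over the basis of $\s_-$.

Fix a basis element $x_0=X_{(m)}$, $m<0$. Let $X_{(j)}$ be the mode of the same
field which has degree $1$, and let $f\in U(\n)_1^*$ be the corresponding
element of the dual basis. Put $n=j-m-1\geq0$. By \eqref{eq:tau}, the weight
zero component of $g_x$ is $\binom mj\neq0$ for $x=x_0$, and is zero for every
other basis element. Thus $f_{(n)}$ induces a nonzero multiple of
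$\partial/\partial x_0$, plus terms which raise the weight in $\cO$.

Let $I\neq0$ be an ideal of $\cN$, and take a nonzero $\xi\in I$ of least
filtration degree $r$. Suppose that $r>0$. The component of the symbol of $\xi$
with the lowest weight in $\cO$ is then not killed by some
$\partial/\partial x_0$. The corresponding $f_{(n)}\xi$ is a nonzero element of
$I$ of degree $r-1$, a contradiction. Hence $I'=I\cap\cC\neq0$.

The space $I'$ is an ideal of $\cC$ and an $\s_+$-submodule. By
\eqref{eq:unique}, $\epsilon(I')$ is a nonzero ideal of $V$, so
$\epsilon(I')=V$. Also $I'$ is stable under the algebra $\mathcal E$ generated
by $\n$ and by multiplication by $\cO$, which acts on the first factor of
$\cO\otimes V$. The $\mathcal E$-module $\cO$ is simple. Indeed, if $f\neq0$
has top weight $k$ and $u\in U(\n)_k$ satisfies $\ev uf=1$, then $uf=\vac$,
which generates $\cO$. Its endomorphisms are scalars, since they preserve the
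space $\CC\vac$ of $\n$-invariants. Consequently $I'=\cO\otimes V'$ for a
subspace $V'\subset V$, and $V'=\epsilon(I')=V$. Thus $\vac\in I$ and $I=\cN$.
\end{proof}

\subsection{The current algebra of a BV algebra}\label{app:bv}

\begin{proof}[Proof of Lemma~\ref{lem:lie}]
From \eqref{eq:bracket}, $\{a,b\}=(-1)^{|a||b|}\{b,a\}$ and
$D_a=[\Delta,m_a]-m_{\Delta a}$. The relations $\Delta^2=[\delta,\Delta]=0$
then give
\begin{equation}\label{eq:dD}
[\Delta,D_a]=-D_{\Delta a},\qquad[\delta,D_a]=-D_{\delta a}.
\end{equation}
Since $D_a$ is a derivation, $[D_a,m_b]=m_{\{a,b\}}$. Apply $[\Delta,-]$ to
this identity. The multiplication operators cancel by \eqref{eq:dD}, and there
remains
\[
[D_a,D_b]=(-1)^{|a|+1}D_{\{a,b\}} .
\]
The symmetry of $\{-,-\}$ makes the bracket on $\bar A$ skew-symmetric. The
operator $\ad\bar a$ is $D_a$ on $A$ and $(-1)^{|a|+1}\sigma D_a\kappa$ on
$\bar A$. The last display therefore says that
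$[\ad\bar a,\ad\bar b]=\ad[\bar a,\bar b]$ on both. So $\bar A$ is a Lie
superalgebra, $A$ is a module over it, and $\fl$ is the semidirect sum, with
$[a,\bar b]=(-1)^{|a|+1}\{a,b\}$.

The assertions about $\sigma$ and $\kappa$ are read off from the four brackets.
For instance, $[\bar a,b]+(-1)^{|a|}[a,\bar b]=0=\sigma[a,b]$ and
$\kappa[\bar a,\bar b]=[a,\bar b]=(-1)^{|a|+1}[\bar a,b]$.
Equation~\eqref{eq:dD} is the Leibniz rule for $\Delta$ and $\delta$ on
$[\bar a,b]$. Applying $\sigma$ to it gives the rule on $[\bar a,\bar b]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
By Lemma~\ref{lem:lie}, $\kappa\partial_t$ is a derivation of
$\fl[t,t^{-1}]$. So are $\partial_t$, $\delta$, $\Delta$, $\sigma$, $t\sigma$
and $J_0$. From the relations among $\delta,\Delta,\sigma,\kappa$ we get
$Q^2=0$, $[G_m,G_n]=0$ and
\[
[Q,G_{-1}]=-\partial_t,\qquad
[Q,G_0]=-\kappa\sigma\,\partial_t\circ t-\sigma\kappa\,t\partial_t=L_0,\qquad
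[L_{-1},G_0]=-\sigma .
\]
In particular $L_0$ is a derivation. The operator $L_{-1}$ commutes with $Q$
and $G_{-1}$, and the brackets with $L_0$ and $J_0$ record the weights and
ghost numbers of the operators \eqref{eq:loop}. So $\p$ acts, and it visibly
preserves $\fl[t]$. On $W$, $L_{-1}$ is the translation operator.

It remains to prove \eqref{eq:cov} for $p\in\p$. It holds for $\vac$. It holds
for the generating fields by \eqref{eq:loop}; for example,
\[
[G_0,x(z)]=(\Delta x)(z)+z(\sigma x)(z),\qquad
[Q,x(z)]=(\delta x)(z)+\tfrac d{dz}(\kappa x)(z).
\]
Suppose that it holds for two states $a,b$ and all $p\in\p$. Write
$\tau_z(p)=p+zp'$, so that $\tau_z(p)=\tau_w(p)+(z-w)p'$ and $\tau_z(p')=p'$.
Apply $[p,-]$ to
\[
Y(a_{(n)}b,w)=\Res_z\Big((z-w)^nY(a,z)Y(b,w)
-(-1)^{|a||b|}(-w+z)^nY(b,w)Y(a,z)\Big).
\]
The result is the field, evaluated at $w$, of
\[
(\tau_w(p)a)_{(n)}b+(p'a)_{(n+1)}b+(-1)^{|p||a|}a_{(n)}\tau_w(p)b .
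\]
By \eqref{eq:cov} for $a$, this expression equals $\tau_w(p)(a_{(n)}b)$. So
\eqref{eq:cov} holds for $a_{(n)}b$, and by induction on all of $W$.
\end{proof}

\end{document}
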